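\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand\avg{{\mathbb E}}
\newcommand\ff{{\mathbb F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\one{{\bf 1}}
\begin{document}
\allowdisplaybreaks
\title{Almost disjunct matrices with the optimal number of tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary matrix with $N$ columns is $(t,\epsilon)$-disjunct if a random column is covered by $t$ other random columns with probability at most $\epsilon$. Barg and Mazumdar obtained such matrices from codes and designs with large dual distance.

We show that the smallest possible number of rows is $(1+o(1))\,t\ln(1/\epsilon)/\ln^22$. This holds as $t\to\infty$ and $\epsilon\to0$, whenever that quantity is of smaller order than the classical lower bound $\min\{N,t^2\log N/\log t\}$ for disjunct matrices. The lower bound applies to all matrices, however slowly $t$ grows. We also prove a sharp form of the dual distance bound, and we show that Reed--Solomon codes and codes on modular curves attain the optimum for all $\epsilon\ge N^{-O(1)}$.
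\end{abstract}

\section{Introduction}

Consider $N$ items, $t$ of which are defective. A test is applied to a group of items and is positive when the group contains a defective. A nonadaptive scheme with $M$ tests is described by an $M\times N$ binary matrix whose rows are the groups. The simplest decoder, known as COMP, clears the items that appear in a negative test and declares the rest defective. It never errs if the matrix is $t$-disjunct, but this requires
\begin{equation}\label{eq:classical}
M=\Omega\big(\min\{N,\ t^2\log N/\log t\}\big)
\end{equation}
tests \cite{DR82,Rus94,Fur96}. Far fewer tests suffice if the defectives are random and a nondefective item may be misclassified with probability $\epsilon$. Following Barg and Mazumdar \cite{BM17}, we call such a matrix $(t,\epsilon)$-disjunct. Let $M(t,N,\epsilon)$ be its least possible number of rows.

Random matrices of constant column weight need about $t\ln(1/\epsilon)/\ln^22$ rows. This is the familiar performance of the Bloom filter \cite{Bloom70}; see \cite{DVPS14,JAS19} for group testing. Explicit matrices usually come from codes through the map of Kautz and Singleton \cite{KS64}. Mazumdar \cite{Maz16} reached $O(t\log^2N/\log t)$ tests in this way. Barg and Mazumdar \cite{BM17} bounded $\epsilon$ in terms of the dual distance, and showed that a design of strength $\ell$ gives $\epsilon=e^{-\ell}$ with $O(t\ell^2)$ tests. Inan, Kairouz, Wootters and \"Ozg\"ur \cite{IKWO19} proved that Reed--Solomon (RS) codes identify all the defectives with $O(t\log N)$ tests when $t=\Omega(\log^2N)$, and raised the question of smaller $t$. Recently Tran and Scarlett \cite{TS26} reduced the number of tests to $(1+o(1))t\ln N/\ln^22$. They assume that $t=\Omega(\log^2N)$ and that $N$ is a power of the field size $q=\Theta(t)$, and they ask about $t=N^\theta$ for general $\theta$. The same constant had been obtained by Bassalygo and Rykov \cite{BR13} for one family of full-length RS codes.

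Less is known about lower bounds. For $\epsilon\ge t/N$, counting gives $M\ge(1-o(1))t\ln(1/\epsilon)/\ln2$ \cite{CFGMW78}, which is short by a factor of $\ln 2$. M\'ezard and Toninelli \cite{MT11} obtained the constant $1/\ln^22$ from the FKG inequality, in the model where items are defective independently; see also \cite{CGHL21,MS25}. In that model the number of defectives exceeds its mean $t$ by a constant factor with probability $e^{-\Theta(t)}$. Hence the argument gives the sharp constant for exactly $t$ defectives only when $\ln(1/\epsilon)=o(t)$. For $\epsilon=1/N$ this leaves out all $t=O(\log N)$.

We close the gap from both sides by studying the probability that a random column contains a given set of rows. Upper bounds on these probabilities imply that the matrix is as good as a random one. Conversely, in every matrix they obey a lower bound in harmonic mean. We turn that bound into a way of biasing $t$ random columns, at a small cost in relative entropy, so that they cover a given column.

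\subsection{Contributions of this paper}

\subsubsection{The optimal number of tests}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t\to\infty$ and $\epsilon\to0$, and suppose that $t\ln(1/\epsilon)=o(\min\{N,\,t^2\ln N/\ln t\})$. Then
\begin{equation}\label{eq:main}
M(t,N,\epsilon)=(1+o(1))\,\frac{t\ln(1/\epsilon)}{\ln^22}.
\end{equation}
\end{theorem}

The hypothesis says only that the answer is of smaller order than \eqref{eq:classical}. It holds, for example, whenever $\epsilon\ge N^{-O(1)}$ and $t=o(N/\ln N)$.

\subsubsection{Matrices from codes and designs}
Corollary~\ref{cor:dual} sharpens both dual distance theorems of \cite{BM17}. Strength $\ell$ now gives $\epsilon=e^{-\ell}$ with $O(t\ell)$ tests, and $\epsilon=t^{-(1-o(1))(\ell-1)}$ with the number of tests in \eqref{eq:main}. Theorem~\ref{thm:explicit} attains \eqref{eq:main} with explicit codes. In particular, explicit matrices with $(1+o(1))t\ln N/\ln^22$ rows identify all the defectives with high probability whenever $t\to\infty$ and $t=o(N)$. This removes both restrictions of \cite{TS26}.

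\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:codes} contains the constructions. Section~\ref{sec:lower} proves the lower bound, Theorem~\ref{thm:lower}, and deduces Theorem~\ref{thm:main}. Section~\ref{sec:outlook} lists what remains open. Two computational lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group testing schemes}
We identify the columns $a_1,\dots,a_N$ of a matrix $A$ with their supports, which are subsets of $[M]=\{1,\dots,M\}$. For $B\subseteq[M]$, let $\nu(B)$ be the number of columns that contain $B$.

\begin{definition}
Let $t<N$. Choose $j\in[N]$ uniformly, and then a uniform $t$-subset $T$ of $[N]\setminus\{j\}$. Put
$$P_A(t)=\Pr\Big(a_j\subseteq\bigcup_{k\in T}a_k\Big).$$
The matrix $A$ is \emph{$(t,\epsilon)$-disjunct} if $P_A(t)\le\epsilon$.
\end{definition}

The expected number of items misclassified by COMP is $(N-t)P_A(t)$.

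\subsection{Codes, designs and the Kautz--Singleton construction}
Given $N$ words of length $n$ over an alphabet of size $q$, replace a word $c$ by the set $\{(i,c_i):i\in[n]\}$. The resulting \emph{Kautz--Singleton matrix} has $M=qn$ rows and columns of weight $w=n$.

We use the dual distance $d'$ only through the following facts of Delsarte \cite{Del73}. A $q$-ary code with $d'>\ell$ is an orthogonal array of strength $\ell$, so its Kautz--Singleton matrix has $\nu(B)\in\{0,Nq^{-b}\}$ for $|B|=b\le\ell$. A binary code of constant weight $w$ with $d'>\ell$ is an $\ell$-design, so $\nu(B)=N\binom wb/\binom Mb$ for $|B|=b\le\ell$. In both cases
\begin{equation}\label{eq:dual}
\nu(B)\le N(w/M)^{|B|}\qquad(|B|\le\ell).
\end{equation}

\subsection{Entropy}
Entropy $H$, mutual information $I$ and relative entropy $D$ are measured in nats. We write $\zeta=\ln2$. The binary entropy function $h$ satisfies
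\begin{equation}\label{eq:h}
x\ln(e/x)-x^2\le h(x)\le x\ln(e/x).
\end{equation}
We use two forms of the Gibbs variational inequality. For distributions $\mu,\mu'$ on a finite set, a real function $F$, and a random element $Y$ of that set,
\begin{gather}
-\ln\avg_\mu e^{-F}\le\avg_{\mu'}F+D(\mu'\|\mu),\label{eq:gibbs1}\\
H(Y)+\avg F(Y)\le\ln\sum_ye^{F(y)}.\label{eq:gibbs2}
\end{gather}

\section{Almost disjunct matrices from codes}\label{sec:codes}

All our constructions rest on one estimate.

\begin{theorem}\label{thm:upper}
Let all the columns of $A$ have weight $w$. Suppose that for some $\ell\ge1$ and $p>0$,
\begin{equation}\label{eq:spread}
\nu(B)-1\le p^{|B|}(N-1)\qquad(1\le|B|\le\ell).
\end{equation}
Assume that $\bar p:=p(N-1)/(N-t)\le1$, and put $\tau=\binom w\ell\bar p^{\,\ell}$.

(a) We have $P_A(t)\le(1-(1-\bar p)^t)^w+t\tau$. The last term can be omitted if $\ell\ge w$.

(b) If any two columns have at most $2\ell$ rows in common, then for every $\xi\in(0,1)$
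$$P_A(t)\le(1+\tau\xi^{-2\ell})^t\big(1-(1-\xi)(1-\bar p)^t\big)^w.$$
\end{theorem}

The proof uses a comparison in the upper orthant order (see \cite{SS07}). We put $0^0=1$.

\begin{lemma}\label{lem:compare}
If a random set $X$ satisfies $\Pr(B\subseteq X)\le p^{|B|}$ for all $B$, then for every finite set $U$ and every $\pi\in[0,1]$,
$$\avg\,\pi^{|U\setminus X|}\le(\pi+(1-\pi)p)^{|U|}.$$
\end{lemma}
\begin{IEEEproof}
Take expectations in the identity $\pi^{|U\setminus X|}=\sum_{B\subseteq U}\pi^{|U|-|B|}(1-\pi)^{|B|}\one[B\subseteq X]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Fix $j$ and draw the defectives one at a time. Let $X_k$ be the intersection of $a_j$ with the $k$th defective column. At least $N-t$ columns are available at each draw. So, conditionally on the earlier draws, $\Pr(B\subseteq X_k)\le\bar p^{|B|}$ for $|B|\le\ell$, and hence $\Pr(|X_k|>\ell)\le\tau$. Let $X_k'=X_k$ if $|X_k|\le\ell$, and $X_k'=\emptyset$ otherwise. Then Lemma~\ref{lem:compare} applies to $X'_k$ conditionally on the earlier draws, with $\bar p$ in place of $p$.

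Put $\pi_k=1-(1-\xi)(1-\bar p)^k$, so that $\pi_{k+1}=\pi_k+(1-\pi_k)\bar p$. For (a), take $\xi=0$ and $U_k=a_j\setminus(X_1'\cup\dots\cup X_k')$. The lemma gives $\avg\pi_{t-k}^{|U_k|}\le\avg\pi_{t-k+1}^{|U_{k-1}|}$, and therefore $\Pr(U_t=\emptyset)\le\pi_t^w$. The probability that some $X_k'\ne X_k$ is at most $t\tau$, and it is zero if $\ell\ge w$.

For (b), take $U_k=a_j\setminus(X_1\cup\dots\cup X_k)$. For $\pi\in[\xi,1]$ and any $U$ we have
$$\pi^{|U\setminus X_k|}\le\pi^{|U\setminus X_k'|}+\one[|X_k|>\ell]\,\xi^{-2\ell}\pi^{|U|}.$$
Thus $\avg\pi_{t-k}^{|U_k|}\le(1+\tau\xi^{-2\ell})\avg\pi_{t-k+1}^{|U_{k-1}|}$. Iterate, and use $\Pr(U_t=\emptyset)\le\avg\pi_0^{|U_t|}$.
\end{IEEEproof}

\subsection{Codes and designs with large dual distance}

\begin{corollary}\label{cor:dual}
Let $A$ be the Kautz--Singleton matrix of a code of length $w$, or the matrix of a binary code of constant weight $w$. Suppose that the code has dual distance $d'>\ell\ge1$ and that
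\begin{equation}\label{eq:size}
\frac Mw\ge q_0:=\frac{N-1}{(N-t)(1-2^{-1/t})}.
\end{equation}
Then $A$ is $(t,\epsilon)$-disjunct with
$$\epsilon=2^{-w}+t\Big(\frac{2w}{\ell t}\Big)^\ell.$$
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:dual}, condition \eqref{eq:spread} holds with $p=w/M$. By \eqref{eq:size}, $\bar p\le1-2^{-1/t}\le\zeta/t$. Apply Theorem~\ref{thm:upper}(a), using $\binom w\ell\le(ew/\ell)^\ell$ and $e\zeta<2$.
\end{IEEEproof}

\begin{remark}
Let $\ell\ge2$, $t\to\infty$ and $t=o(N)$, so that $q_0=(1+o(1))t/\zeta$. The choice $w=2\ell$ gives $\epsilon\le e^{-\ell}$ with $O(t\ell)$ tests. The choice $w=\lceil(\ell-1)\log_2t\rceil$ gives $\epsilon=t^{-(1-o(1))(\ell-1)}$, and \eqref{eq:size} then asks for exactly the number of tests in \eqref{eq:main}.
\end{remark}

\subsection{Examples}

\begin{theorem}\label{thm:explicit}
Let $t\to\infty$, $t=o(N)$ and $\epsilon\to0$. There are $(t,\epsilon)$-disjunct Kautz--Singleton matrices with $N$ columns and $(1+o(1))t\ln(1/\epsilon)/\zeta^2$ rows, obtained from explicit subcodes of

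(a) RS codes, if $\ln(1/\epsilon)\le t$;

(b) codes on modular curves, if $t<\ln(1/\epsilon)=o(\sqrt t\,\ln N/\ln t)$.
\end{theorem}

In both cases the items are the integers $0\le x<N$. We write $x_0,x_1,\dots$ for the base-$q$ digits of $x$, identified with elements of $\ff_q$ by a fixed bijection that sends $0$ to $0$.

\vspace{.05in}{\em 1) Reed--Solomon codes:}
Let $n\le q$. Assign to $x$ the values of the polynomial $\sum_ix_iy^i$ at $n$ distinct points $y\in\ff_q$. If two distinct items have the same quotient $\lfloor x/q^b\rfloor$, their polynomials differ by a nonzero polynomial of degree less than $b$, so they cannot agree at $b$ points. Hence, for $|B|=b$,
$$\nu(B)-1\le\lceil N/q^b\rceil-1\le(N-1)q^{-b}.$$
Theorem~\ref{thm:upper}(a) with $\ell=n$ now gives, for all $N$ and $t$ with $q(N-t)\ge N-1$,
\begin{equation}\label{eq:RS}
P_A(t)\le\Big(1-\Big(1-\frac{N-1}{q(N-t)}\Big)^t\Big)^n.
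\end{equation}
Let $q$ be the least prime with $q\ge q_0$. Then $q\ge t/\zeta$, and $q=(1+o(1))t/\zeta$ by the prime number theorem. The right-hand side of \eqref{eq:RS} is at most $2^{-n}$, and $n=\lceil\log_2(1/\epsilon)\rceil$ does not exceed $q$. This proves (a).

\vspace{.05in}{\em 2) Algebraic-geometric codes:}
Let $r$ be an odd prime and let $G\ge2$ be a power of two. The modular curve $X_0(8G)$ over $\ff_{r^2}$ has genus at most $G$ and at least $(r-1)G$ rational points \cite{Iha81,TVZ82}. Explicit equations are given in \cite{Elk97}.

Fix $\eta>0$ and put $n=\lceil(1+\eta)\log_2(1/\epsilon)\rceil$. Let $r$ be the least prime with $r^2\ge t/\zeta$, so that $q:=r^2=(1+o(1))t/\zeta$. Take the least $G$ with $(r-1)G>n$. The curve has rational points $P_0,P_1,\dots,P_n$ and genus $g\le2n/(r-1)$. Let $\varphi_0,\varphi_1,\dots$ be a basis of $\bigcup_m\cL(mP_0)$ with increasing pole orders. Assign to $x$ the values of $\sum_ix_i\varphi_i$ at $P_1,\dots,P_n$.

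Define $k$ by $q^{k-1}<N\le q^k$, and put $\ell=k-g-2$. The hypothesis of (b) gives $n/\sqrt q=o(k)$ and $n/\sqrt q\to\infty$. So for large $t$ we have $\ell\ge n/\sqrt q$ and $k-1+g\le2\ell$. The pole order of $\varphi_i$ is at most $i+g$, and therefore two columns have at most $2\ell$ rows in common.

By the Riemann--Roch theorem, $\varphi_0,\dots,\varphi_{g+b-1}$ span $\cL((2g+b-1)P_0)$, and the functions in this space that vanish at $b$ given points $P_i$, $i\ge1$, form a subspace of dimension $g$. So at most $q^g$ items with a given quotient $\lfloor x/q^{g+b}\rfloor$ take prescribed values at $b$ points. For $1\le b=|B|\le\ell$ it follows that
$$\nu(B)\le\lceil N/q^{g+b}\rceil q^g\le Nq^{-b}+q^g\le(1+1/q)Nq^{-b}.$$
Thus \eqref{eq:spread} holds with $p=(1+1/q)/q$. Here $\bar p=(1+o(1))/q$, so $\tau\le(en\bar p/\ell)^\ell\le(3/\sqrt q)^\ell$. With $\xi=q^{-1/8}$ we get $\tau\xi^{-2\ell}\le(3q^{-1/4})^\ell=o(1/t)$. Theorem~\ref{thm:upper}(b) yields $P_A(t)\le(1+o(1))(1/2+o(1))^n\le\epsilon$ for large $t$. Letting $\eta$ tend to zero slowly proves (b).

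\begin{remark}
Parts (a) and (b) together cover all $\epsilon\ge N^{-O(1)}$. For $\epsilon=1/(N\ln N)$, COMP misclassifies some item with probability at most $1/\ln N$, and the number of tests is $(1+o(1))t\ln N/\zeta^2$.
\end{remark}

\section{A lower bound for all matrices}\label{sec:lower}

In this section we prove that no matrix does asymptotically better.

\begin{theorem}\label{thm:lower}
For every $\eta>0$ there are $c>0$ and $t_0$ with the following property. If $t_0\le t<N$ and $M\le c\min\{N,\,t^2\ln N/\ln t\}$, then every $M\times N$ matrix $A$ satisfies
$$P_A(t)\ge(1-\eta)\exp\big(-(\zeta^2+\eta)M/t\big).$$
\end{theorem}

\begin{remark}
Repeat the columns and let $N\to\infty$. It follows that for $t\ge t_0$, any $M$, and independent random subsets $X_0,\dots,X_t$ of $[M]$ with any common distribution,
$\Pr(X_0\subseteq X_1\cup\dots\cup X_t)\ge(1-\eta)e^{-(\zeta^2+\eta)M/t}$.
So no distribution of bit patterns improves the exponent of the standard Bloom filter.
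\end{remark}

The starting point is an inequality valid for every matrix and every $y>0$:
\begin{equation}\label{eq:harmonic}
\frac1N\sum_{j=1}^NZ_j^*=\sum_{B:\,\nu(B)>0}y^{|B|}\le e^{My},\qquad\text{where}\quad Z_j^*=\sum_{B\subseteq a_j}y^{|B|}\frac N{\nu(B)}.
\end{equation}
We show that a column with small $Z_j^*$ is easy to cover.

\subsection{A covering inequality}
Let $X$ be a random subset of a finite set $W$, and let $X_1,X_2,\dots$ be independent copies of $X$. Put
$$f(B)=\Pr(B\subseteq X),\qquad Z(z)=\sum_{B\subseteq W}\frac{z^{|B|}}{f(B)}.$$

\begin{proposition}\label{prop:cover}
For all $\eta\in(0,1)$ and $\Theta\ge1$ there is an integer $K$ such that the following holds for all sufficiently large $t$ divisible by $K$. For every $W$ and every $X$ with $f(W)>0$,
$$-\ln\avg\exp\big(-\Theta\,|W\setminus(X_1\cup\dots\cup X_t)|\big)\le t\ln Z(\zeta^2/t^2)+\eta|W|.$$
The threshold for $t$ depends only on $\eta$ and $\Theta$.
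\end{proposition}

We use the control interpretation of \eqref{eq:gibbs1}, as in \cite{DE97}. Each copy of $X$ will be conditioned to contain a sparse random sample of the elements that are still uncovered. The difficulty is that $f$ may be small on exactly these samples. We overcome it by keeping the uncovered set close to a product set in a weak sense, and by adapting the sampling rates to its marginals. The two lemmas below serve these two purposes.

Write $w=|W|$. For a random set $U\subseteq W$, let $U_i=\one[i\in U]$ and $u_i=\Pr(i\in U)$.

\begin{definition}
A random set $U\subseteq W$ is \emph{$\Lambda$-stable} if $\sum_iI(U_i;Q)\le\Lambda H(Q)$ for every finitely valued random variable $Q$ jointly distributed with $U$.
\end{definition}

The first lemma is a variant of the entropy increment and pinning arguments of \cite{Tao06,Mon08,RT12}.

\begin{lemma}\label{lem:stable}
(a) For every random $U\subseteq W$ and every $\Lambda>0$ there is a function $Q$ of $U$ such that $H(Q)\le w/\Lambda$ and $U$ is $\Lambda$-stable conditionally on each value of $Q$.

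(b) Let $U$ be $\Lambda$-stable. Let $S$ be independent of $U$ and contain the elements $i$ independently with probabilities $\beta_i\le\beta\le1/2$. Then $H(S\cap U)\ge\sum_ih(\beta_iu_i)-\Lambda w\beta h(\beta)$.
\end{lemma}
\begin{IEEEproof}
(a) Among the finitely many partitions $Q$ of the range of $U$, choose one that minimizes $\sum_iH(U_i|Q)+\Lambda H(Q)$. Comparison with the trivial partition gives $\Lambda H(Q)\le w$. Now condition on a value of $Q$. Refining this one part cannot decrease the objective, so $\sum_iI(U_i;Q')\le\Lambda H(Q')$ for every function $Q'$ of $U$. A general $Q'$ can be realized as a function of $U$ and an independent variable $\Omega$. Then $\sum_iI(U_i;Q')\le\sum_iI(U_i;Q'|\Omega)\le\Lambda H(Q'|\Omega)\le\Lambda H(Q')$.

(b) Order $W$ and put $Y=S\cap U$. Then $H(Y)=\sum_ih(\beta_iu_i)-\sum_iI(Y_i;Y_{<i})$. Since $S_i$ is independent of $(U_i,Y_{<i})$,
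$$I(Y_i;Y_{<i})\le I(Y_i;Y_{<i}|S_i)=\beta_iI(U_i;Y_{<i})\le\beta I(U_i;Y).$$
By stability, the sum of these terms is at most $\beta\Lambda H(Y)\le\beta\Lambda wh(\beta)$.
\end{IEEEproof}

The second lemma provides a potential function. Put
$$\psi(\theta)=\theta\quad(0\le\theta\le\zeta),\qquad\psi(\theta)=\frac{\zeta^2}{-\ln(1-e^{-\theta})}\quad(\theta\ge\zeta).$$
For $\Theta\ge1$, $\kappa>0$, $s\in[0,1]$ and real $u$, define
$$v(s,u)=\max_{0\le\theta\le\Theta}\big(\theta u-s^2\psi(\theta)-\kappa\theta^2\big).$$
One should think of $s$ as the fraction of the copies not yet used, and of $u$ as the probability that an element is still uncovered. Clearly $v$ is $\Theta$-Lipschitz in $u$.

\begin{lemma}\label{lem:potential}
The maximizer $\theta=\theta(s,u)$ is unique. Put $\gamma=\gamma(s,u)=\zeta\sqrt{(e^\theta-1)/u}$ if $\theta>0$, and $\gamma=0$ otherwise. There is a constant $C=C(\Theta,\kappa)$ such that

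(a) $v(1,1)=0$ and $v(0,u)\ge\Theta u-\kappa\Theta^2$;

(b) $\gamma\le C$ and $\gamma u\ge s\psi(\theta)$;

(c) for $0<\delta\le s$ and $\alpha\ge0$,
$$v(s-\delta,u-\alpha)-v(s,u)\le\min\big\{C\delta,\ -\theta\alpha+2s\delta\psi(\theta)+C(\alpha+\delta)^2\big\}.$$
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cover}]
Fix $\kappa=\eta/(3\Theta^2)$. Let $K\ge3$, and put
$$\delta=1/K,\quad m=\delta t,\quad z=\zeta^2/t^2,\quad Z=Z(z),\quad\Lambda_k=t^{(K-k)/(2K)}.$$
Constants $C,C_0,C_1$ depend only on $\Theta$ and $\kappa$. The $o(\cdot)$ terms refer to $t\to\infty$ with $\Theta,\kappa,K$ fixed, and are uniform in everything else. For $U\subseteq W$ let
$$V_n(U)=-\ln\avg\exp\big(-\Theta|U\setminus(X_1\cup\dots\cup X_n)|\big),$$
so that $e^{-V_{n+1}(U)}=\avg e^{-V_n(U\setminus X)}$. We prove by induction on $k=0,\dots,K$ that every $\Lambda_k$-stable random set $U$ satisfies
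\begin{equation}\label{eq:induction}
\avg V_{km}(U)\le km\ln Z+\sum_iv(k\delta,u_i)+\kappa\Theta^2w+C_0\delta^{1/4}\big(k\delta w+\avg|U|\big)+o(w).
\end{equation}
The constant set $U=W$ is stable and $v(1,1)=0$. So the case $k=K$ proves the proposition once $2C_0\delta^{1/4}\le\eta/3$. The case $k=0$ follows from Lemma~\ref{lem:potential}(a). Now let $k\ge1$ and $s=k\delta$, and let $U$ be $\Lambda_k$-stable.

\vspace{.05in}{\em Step 1: one round of biased sampling.}
Put $\theta_i=\theta(s,u_i)$ and $\beta_i=\gamma(s,u_i)/t\le C_1/t$. Starting from $U^1=U$, do the following for $j=1,\dots,m$.
\begin{itemize}
\item Draw a fresh set $S^j$ that contains the elements $i$ independently with probabilities $\beta_i$, and put $B^j=S^j\cap U^j$.
\item Draw $Y^j$ from the law of $X$ conditioned on $B^j\subseteq X$, and put $U^{j+1}=U^j\setminus Y^j$.
\end{itemize}
Let $U'=U^{m+1}$ and $\cH_j=(U,B^1,Y^1,\dots,B^{j-1},Y^{j-1})$. The sets $B^j$ are disjoint. Denote their union by $B^*$, and let $b_i=\Pr(i\in B^*)$.

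Let $D_j$ be the expected relative entropy of the law of $Y^j$ given $\cH_j$, with respect to the law of $X$. Applying \eqref{eq:gibbs1} $m$ times gives
$$\avg V_{km}(U)\le\sum_jD_j+\avg V_{(k-1)m}(U').$$
Apply Lemma~\ref{lem:stable}(a) to $U'$ with $\Lambda_{k-1}$. We obtain $Q$ with $H(Q)\le w/\Lambda_{k-1}=o(w)$. Put
$$u_i'=\Pr(i\in U'|Q),\qquad\alpha_i=\Pr(i\in U\setminus U'|Q),\qquad\mathcal E=\sum_i(\delta+\avg\alpha_i)=\delta w+\avg|U|-\avg|U'|.$$
The induction hypothesis applies to $U'$ conditionally on each value of $Q$. So it suffices to prove that
\begin{equation}\label{eq:round}
\sum_jD_j+\avg\sum_iv(s-\delta,u_i')\le m\ln Z+\sum_iv(s,u_i)+C_0\delta^{1/4}\mathcal E+o(w).
\end{equation}

Given $\cH_j$ and $B^j$, the relative entropy of $Y^j$ with respect to $X$ is $-\ln f(B^j)$. Hence $D_j=\avg[-\ln f(B^j)]-I(B^j;Y^j|\cH_j)$. By \eqref{eq:gibbs2} with $e^{F(B)}=z^{|B|}/f(B)$,
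\begin{equation}\label{eq:Dj}
D_j\le\ln Z+\Gamma_j+H(B^j|\cH_j,Y^j),\qquad\Gamma_j:=\avg|B^j|\ln\frac1z-H(B^j)-H(B^j|\cH_j).
\end{equation}
An element with $\theta_i=0$ never belongs to $B^*$. Below, a logarithm multiplied by a zero probability or indicator is read as zero.

\vspace{.05in}{\em Step 2: the terms $\Gamma_j$.}
Let $c_{ij}=\Pr(i\in U\setminus U^j)\le\avg\alpha_i$ and $b_{ij}=\Pr(i\in B^j)=\beta_i(u_i-c_{ij})$. By \eqref{eq:h},
$$H(B^j|\cH_j)=\sum_i(u_i-c_{ij})h(\beta_i)\ge\sum_ib_{ij}\ln\frac e{\beta_i}-o(w/t).$$
The set $S^j\cap U$ is the union of $B^j$ and $S^j\cap(U\setminus U^j)$, and the last set has entropy at most $\sum_ih(\beta_ic_{ij})$. Since $\Lambda_k\le\sqrt t$, Lemma~\ref{lem:stable}(b) and \eqref{eq:h} give
\begin{align*}
H(B^j)&\ge\sum_i\big[h(\beta_iu_i)-h(\beta_ic_{ij})\big]-o(w/t)\\
&\ge\sum_i\Big[b_{ij}\ln\frac e{\beta_iu_i}-\beta_ic_{ij}\ln\frac1{c_{ij}}\Big]-o(w/t).
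\end{align*}
By the choice of $\gamma$ we have $\beta_i^2u_i/z=e^{\theta_i}-1$. Also $x\ln(1/x)\le\delta+x\ln(1/\delta)$ for $x\ge0$, and $m\beta_i\le C_1\delta$. Summing over $j$, we find
\begin{equation}\label{eq:step2}
\sum_j\Gamma_j\le\sum_ib_i\big(\ln(e^{\theta_i}-1)-2\big)+C\delta\ln(1/\delta)\,\mathcal E+o(w).
\end{equation}

\vspace{.05in}{\em Step 3: the remaining entropies.}
Let $R=\{i:\alpha_i>\delta^{2/3}\}$. Put $\vartheta_i=\delta$ for $i\in R$ and $\vartheta_i=\theta_i$ for $i\notin R$. These are functions of $Q$. The chain rule gives $\sum_jI(B^j;Q|\cH_j,Y^j)\le H(Q)$.

Given $(\cH_j,Y^j,Q)$, the set $B^j$ lies in $U^j\cap Y^j$. We bound its conditional entropy by the cross-entropy with the product distribution on subsets of $U^j\cap Y^j$ that includes $i$ with probability $1-e^{-\vartheta_i}$. The sets $U^j\cap Y^j$ partition $U\setminus U'$, so
$$\sum_jH(B^j|\cH_j,Y^j)\le H(Q)+\avg\sum_i\big[\vartheta_i\alpha_i-\one[i\in B^*]\ln(e^{\vartheta_i}-1)\big].$$
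Add this to \eqref{eq:step2}. The logarithms cancel for $i\notin R$, and for $i\in R$ their difference is at most $\Theta+\ln(1/\delta)$. By \eqref{eq:Dj},
\begin{equation}\label{eq:step3}
\sum_jD_j\le m\ln Z+\avg\sum_i\vartheta_i\alpha_i-2\sum_ib_i+C\ln(1/\delta)\big(\avg|B^*\cap R|+\delta\mathcal E\big)+o(w).
\end{equation}

The set $S^*=\bigcup_jS^j$ contains $B^*$, and it includes the elements independently with probabilities at most $C_1\delta$. For a value $y$ of $Q$, let $R(y)$ be the corresponding value of $R$, and put $\chi_y=|S^*\cap R(y)|-2C_1\delta|R(y)|$. Then $\avg e^{\chi_y}\le1$ for each $y$, so Jensen's inequality gives
$$\avg\chi_Q-H(Q)\le\ln\sum_y\Pr(Q=y)\avg e^{\chi_y}\le0.$$
Since $|R|\le\delta^{-2/3}\sum_i\alpha_i$, we conclude that
\begin{equation}\label{eq:fast}
\avg|B^*\cap R|\le2C_1\delta^{1/3}\mathcal E+o(w).
\end{equation}

\vspace{.05in}{\em Step 4: the potential.}
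Use the second bound of Lemma~\ref{lem:potential}(c) for $i\notin R$, and the first for $i\in R$, where $\delta\le\delta^{1/3}\alpha_i$. In both cases
\begin{equation}\label{eq:drop}
\vartheta_i\alpha_i+v(s-\delta,u_i-\alpha_i)\le v(s,u_i)+2s\delta\psi(\theta_i)+C\delta^{1/3}(\delta+\alpha_i).
\end{equation}
Lemma~\ref{lem:potential}(b) gives
\begin{equation}\label{eq:bi}
b_i\ge m\beta_i(u_i-\avg\alpha_i)\ge s\delta\psi(\theta_i)-C_1\delta\,\avg\alpha_i.
\end{equation}
Finally, $u_i'-(u_i-\alpha_i)=\Pr(i\in U|Q)-u_i$. By Pinsker's inequality, Cauchy--Schwarz and the stability of $U$,
$$\sum_i\avg\big|\Pr(i\in U|Q)-u_i\big|\le\Big(w\sum_iI(U_i;Q)\Big)^{1/2}\le w\sqrt{\Lambda_k/\Lambda_{k-1}}=o(w).$$
So replacing $u_i'$ by $u_i-\alpha_i$ changes the left-hand side of \eqref{eq:round} by $o(w)$. Now combine \eqref{eq:step3}--\eqref{eq:bi}. The terms $2s\delta\psi(\theta_i)$ cancel, and $\delta^{1/3}\ln(1/\delta)\le C\delta^{1/4}$. This proves \eqref{eq:round}.
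\end{IEEEproof}

\subsection{From the covering inequality to matrices}
Proposition~\ref{prop:cover} allows some elements to stay uncovered. The next lemma covers them, using only the values of $f$ on small sets.

\begin{lemma}\label{lem:finish}
Let $b_0,n\ge1$ be integers, let $0<z\le1/n^2$, and suppose that $Z_0=\sum_{B\subseteq W,\,|B|\le b_0}z^{|B|}/f(B)$ is finite. Then every $U\subseteq W$ with $|U|\le nb_0/2$ satisfies
$$\Pr(U\subseteq X_1\cup\dots\cup X_n)\ge Z_0^{-n}(zn^2/8)^{|U|}.$$
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Fix $\sigma\in(0,1/20)$, and put
$$\Theta=\ln\frac8{\zeta^2\sigma^2},\qquad\xi=\sigma^3e^{-\Theta-1},\qquad L=\frac e{\xi^2},\qquad c=\frac{\sigma^2}{8L}.$$
Let $K$ be given by Proposition~\ref{prop:cover} for the parameters $\sigma^3$ and $\Theta$. Let $n=\lceil\sigma t\rceil$, and let $t_1$ be the largest multiple of $K$ not exceeding $t-2n$. We take $t$ large, so that $t_1\ge(1-3\sigma)t$. Put
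$$z=\zeta^2/t_1^2\le1/t^2,\qquad w_0=\frac M{\sigma^2t},\qquad\omega=\frac{w_0}t,\qquad b_0=\lceil L\omega\rceil.$$

Choose $j$ uniformly, and draw $t$ columns independently and uniformly from the other $N-1$. The drawn columns can be completed to a uniform $t$-set, so they cover $a_j$ with probability at most $P_A(t)$. We use the draws in groups of sizes $n$, $t_1$ and $n$.

\vspace{.05in}{\em Step 1: a good event.}
Let $W$ be the part of $a_j$ not covered by the first $n$ draws. A row with $1+x(N-1)$ ones belongs to $W$ with probability at most $(x+1/N)(1-x)^n\le1/(en)+1/N\le1/n$. Hence $\avg|W|\le M/n$, and $\Pr(|W|>w_0)\le\sigma$.

Call a column \emph{light} if it contains a set $B$ with $1\le|B|\le b_0$ and $\nu(B)<1/\sigma$. This is a version of the own-subset argument of \cite{EFF85}. There are at most $\sigma^{-1}\sum_{b=1}^{b_0}\binom Mb$ light columns. If $b_0=1$, the sum is $M\le\sigma^2N$. Otherwise $b_0\le2L\omega\le\min\{M,\ln N/(4\ln t)\}$, and the sum is at most $(eM/b_0)^{b_0}\le t^{2b_0}\le\sqrt N$. So for large $t$ at most $\sigma N$ columns are light.

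Let $\mathcal G$ be the event that $|W|\le w_0$ and $a_j$ is not light. Then $\Pr(\mathcal G)\ge1-2\sigma$.

\vspace{.05in}{\em Step 2: covering $W$.}
Fix $j$ and $W$ for which $\mathcal G$ holds. Let $X$ be the intersection of $W$ with one further draw. For $B\subseteq W$ with $1\le|B|\le b_0$,
$$f(B)=\frac{\nu(B)-1}{N-1}\ge(1-\sigma)\frac{\nu(B)}N.$$
Thus $1\le Z_0\le Z_j^*$, where $Z_0$ is as in Lemma~\ref{lem:finish} and $Z_j^*$ is as in \eqref{eq:harmonic} with $y=z/(1-\sigma)$. We have $w_0\le nb_0/2$ and $zn^2/8\ge e^{-\Theta}$. Applying Lemma~\ref{lem:finish} to the last group of draws gives
\begin{equation}\label{eq:coverW}
\Pr(W\text{ is covered})\ge Z_0^{-n}\,\avg\exp\big(-\Theta|W\setminus(X_1\cup\dots\cup X_{t_1})|\big).
\end{equation}

The function $f$ may vanish on large sets, so we enlarge $X$ slightly. Let $\Delta$ be independent of $X$. With probability $1-\xi^{b_0}$ it is empty, and otherwise it contains the elements of $W$ independently with probability $1/t$. The set $\tilde X=X\cup\Delta$ satisfies $\tilde f(B)\ge\max\{f(B),\xi^{b_0}t^{-|B|}\}$. Since $|W|zt\le\omega$ and $e\omega/b_0\le\xi^2$, its function $\tilde Z$ obeys
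$$\tilde Z(z)\le Z_0+\xi^{-b_0}\sum_{b>b_0}\frac{\omega^b}{b!}\le Z_0+\xi^{-b_0}\omega\sum_{b\ge b_0}\xi^{2b}\le Z_0e^{2\xi\omega}.$$
Also $\omega e^\Theta\le b_0$, so
$$\avg e^{\Theta|\Delta|}\le1+\xi^{b_0}\big(e^{\omega e^\Theta}-1\big)\le1+\omega e^\Theta(e\xi)^{b_0}\le e^{\sigma^3\omega}.$$
Replacing each $X_i$ by $X_i\cup\Delta_i$ covers at most $\sum_i|\Delta_i|$ further elements. By independence, it multiplies the expectation in \eqref{eq:coverW} by at most $e^{\sigma^3\omega t_1}\le e^{\sigma^3w_0}$. Proposition~\ref{prop:cover}, applied to $\tilde X$ with $t_1$ copies, now gives
$$-\ln\Pr(W\text{ is covered})\le(n+t_1)\ln Z_0+(2\xi+2\sigma^3)w_0\le t\ln Z_j^*+4\sigma M/t.$$

\vspace{.05in}{\em Step 3: averaging.}
By \eqref{eq:harmonic} and concavity, $\avg\ln Z_j^*\le My$. Since $\ln Z_j^*\ge0$, we have $\avg[\ln Z_j^*\,|\,\mathcal G]\le My/(1-2\sigma)$. Jensen's inequality, applied conditionally on $\mathcal G$, gives
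$$P_A(t)\ge(1-2\sigma)\exp\Big(-\frac Mt\Big[\frac{\zeta^2}{(1-\sigma)(1-2\sigma)(1-3\sigma)^2}+4\sigma\Big]\Big).$$
It remains to take $\sigma$ small in terms of $\eta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The upper bound is the usual random coding argument. Take $N$ independent uniform words of length $n=\lceil\log_2(1/\epsilon)\rceil$ over an alphabet of size $q=\lceil1/(1-2^{-1/t})\rceil$. Their Kautz--Singleton matrix has $\avg P_A(t)=(1-(1-1/q)^t)^n\le\epsilon$, and $qn$ equals the right-hand side of \eqref{eq:main}.

For the lower bound, fix $\rho>0$ and suppose that $M\le(1-\rho)t\ln(1/\epsilon)/\zeta^2$. Take $\eta=\rho\zeta^2$. By hypothesis, Theorem~\ref{thm:lower} eventually applies. It gives $P_A(t)\ge(1-\eta)\epsilon^{1-\rho^2}$, which exceeds $\epsilon$ for small $\epsilon$.
\end{IEEEproof}

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:main} determines $M(t,N,\epsilon)$ up to the order of magnitude \eqref{eq:classical}. Beyond that point the problem merges with the classical one for disjunct matrices. We do not determine the exact constant for a fixed $t$, and the explicit codes of Theorem~\ref{thm:explicit} do not reach the smallest values of $\epsilon$ allowed in Theorem~\ref{thm:main}.

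Our lower bound concerns the expected number of false positives of COMP. Other decoders can succeed with fewer tests \cite{CGHL21}. One may also require only that COMP make no error with probability close to one. For that criterion, D'yachkov, Vorobyev, Polyanskii and Shchukin \cite{DVPS14} placed the capacity between $(\ln2)/t$ and $1/t$ and asked for a better upper bound. Theorem~\ref{thm:lower} suggests that the first value is asymptotically correct. It does not prove this, because the covering probability that it bounds may come from rare defective sets.

\section*{Appendix: Proof of Lemma \ref{lem:potential}}
The function $G(x)=(e^x-1)/x^2$ decreases on $(0,\zeta]$, because $x<2(1-e^{-x})$ there, and $G(\zeta)=1/\zeta^2$. For $\theta\ge\zeta$ put $\lambda=-\ln(1-e^{-\theta})$. It decreases from $\zeta$ to $0$ and satisfies $(e^\lambda-1)(e^\theta-1)=1$. Hence
$$\psi'(\theta)=\frac{\zeta^2}{\lambda^2(e^\theta-1)}=\zeta^2G(\lambda),$$
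which equals $1$ at $\theta=\zeta$ and increases. So $\psi$ is convex and continuously differentiable, and $\psi(\theta)\ge\theta$. This gives the uniqueness of the maximizer and part (a). Moreover,
\begin{equation}\label{eq:HJ}
\psi(\theta)^2\le\zeta^2\psi'(\theta)(e^\theta-1).
\end{equation}
Indeed, for $\theta\ge\zeta$ this is an equality, and for $0<\theta\le\zeta$ it says that $G(\theta)\ge G(\zeta)$.

Part (b) is trivial if the maximizer is $\theta=0$. If $\theta>0$, optimality gives $u\ge s^2\psi'(\theta)+2\kappa\theta$. Then $\gamma^2\le\zeta^2(e^\theta-1)/(2\kappa\theta)\le e^\Theta/\kappa$, and $(\gamma u)^2=\zeta^2u(e^\theta-1)\ge s^2\psi(\theta)^2$ by \eqref{eq:HJ}.

For (c), let $\theta'$ be the maximizer at $(s-\delta,u-\alpha)$. By strong concavity,
$\theta'u-s^2\psi(\theta')-\kappa\theta'^2\le v(s,u)-\kappa(\theta'-\theta)^2$. Therefore
$$v(s-\delta,u-\alpha)-v(s,u)\le-\kappa(\theta'-\theta)^2-\theta'\alpha+2s\delta\psi(\theta').$$
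The right-hand side is at most $2\delta\psi(\Theta)$. It is also at most
$$-\theta\alpha+2s\delta\psi(\theta)+|\theta'-\theta|\big(\alpha+2\delta\psi'(\Theta)\big)-\kappa(\theta'-\theta)^2,$$
and the last two terms add up to at most $(\alpha+2\delta\psi'(\Theta))^2/(4\kappa)$.

\section*{Appendix: Proof of Lemma \ref{lem:finish}}
Let $T_k(u)$ be the number of maps $[u]\to[k]$ all of whose fibers have size at most $b_0$. Thus $T_0(0)=1$ and $T_0(u)=0$ for $u\ge1$. We have
$$T_k(u)=\sum_{b\le b_0}\binom ubT_{k-1}(u-b),\qquad T_k(u+1)\le kT_k(u).$$
We claim that for $0\le k\le n$ and every $U\subseteq W$ of size $u$,
\begin{equation}\label{eq:T}
\Pr(U\subseteq X_1\cup\dots\cup X_k)\ge Z_0^{-k}(z/2)^uT_k(u)^2.
\end{equation}
This is clear for $k=0$. Assume it for $k-1$, and put $F(u)=(z/2)^uT_{k-1}(u)^2$. Since $zn^2\le1$, we have $F(u+1)\le F(u)/2$. Hence for $0\le a\le u$,
$$F(u-a)=\sum_{b\le a}\binom ab2^{-a}F(u-a)\ge\sum_{b\le a}\binom ab2^{-b}F(u-b).$$
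Take $a=|X_k\cap U|$ and average. With sums over the sets $B\subseteq U$ of size at most $b_0$, the Cauchy--Schwarz inequality gives
\begin{align*}
Z_0^{k-1}\Pr(U\subseteq X_1\cup\dots\cup X_k)&\ge\sum_B2^{-|B|}F(u-|B|)f(B)\\
&\ge Z_0^{-1}\Big(\sum_B\sqrt{(z/2)^{|B|}F(u-|B|)}\Big)^2=Z_0^{-1}(z/2)^uT_k(u)^2.
\end{align*}
This proves \eqref{eq:T}. If $u\le nb_0/2$ and we assign the values of a map one at a time, at most $n/2$ fibers are full at any moment. So $T_n(u)\ge(n/2)^u$, and the lemma follows.

\begin{thebibliography}{99}

\bibitem{BM17} A.~Barg and A.~Mazumdar, \emph{Group testing schemes from codes and designs}, IEEE Trans. Inform. Theory \textbf{63} (2017); arXiv:1510.02873.

\bibitem{BR13} L.~A. Bassalygo and V.~V. Rykov, \emph{Multiple-access hyperchannel}, Probl. Inform. Transm. \textbf{49} (2013), no.~4.

\bibitem{Bloom70} B.~H. Bloom, \emph{Space/time trade-offs in hash coding with allowable errors}, Comm. ACM \textbf{13} (1970), 422--426.

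\bibitem{CFGMW78} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman, \emph{Exact and approximate membership testers}, Proc. 10th ACM STOC, 1978, 59--65.

\bibitem{CGHL21} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, and P.~Loick, \emph{Optimal group testing}, Combin. Probab. Comput. \textbf{30} (2021), 811--848.

\bibitem{Del73} P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Repts Suppl. \textbf{10} (1973).

\bibitem{DE97} P.~Dupuis and R.~S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, 1997.

\bibitem{DR82} A.~G. D'yachkov and V.~V. Rykov, \emph{Bounds on the length of disjunctive codes}, Problemy Peredachi Informatsii \textbf{18} (1982), no.~3, 7--13.

\bibitem{DVPS14} A.~G. D'yachkov, I.~V. Vorobyev, N.~A. Polyanskii, and V.~Yu. Shchukin, \emph{Almost disjunctive list-decoding codes}, arXiv:1407.2482.

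\bibitem{Elk97} N.~D. Elkies, \emph{Explicit modular towers}, Proc. 35th Allerton Conference, 1997.

\bibitem{EFF85} P.~Erd\H os, P.~Frankl, and Z.~F\"uredi, \emph{Families of finite sets in which no set is covered by the union of $r$ others}, Israel J. Math. \textbf{51} (1985), 79--89.

\bibitem{Fur96} Z.~F\"uredi, \emph{On $r$-cover-free families}, J. Combin. Theory Ser. A \textbf{73} (1996), 172--173.

\bibitem{Iha81} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{28} (1981), 721--724.

\bibitem{IKWO19} H.~A. Inan, P.~Kairouz, M.~Wootters, and A.~\"Ozg\"ur, \emph{On the optimality of the Kautz--Singleton construction in probabilistic group testing}, IEEE Trans. Inform. Theory \textbf{65} (2019); arXiv:1808.01457.

\bibitem{JAS19} O.~Johnson, M.~Aldridge, and J.~Scarlett, \emph{Performance of group testing algorithms with near-constant tests per item}, IEEE Trans. Inform. Theory \textbf{65} (2019), 707--723.

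\bibitem{KS64} W.~Kautz and R.~Singleton, \emph{Nonrandom binary superimposed codes}, IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem{Maz16} A.~Mazumdar, \emph{Nonadaptive group testing with random set of defectives}, IEEE Trans. Inform. Theory \textbf{62} (2016), 7522--7531.

\bibitem{MS25} D.~McMorrow and J.~Scarlett, \emph{Optimal non-adaptive group testing with one-sided error guarantees}, arXiv:2506.10374.

\bibitem{MT11} M.~M\'ezard and C.~Toninelli, \emph{Group testing with random pools: optimal two-stage algorithms}, IEEE Trans. Inform. Theory \textbf{57} (2011); arXiv:0706.3104.

\bibitem{Mon08} A.~Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{RT12} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM-SIAM SODA, 2012.

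\bibitem{Rus94} M.~Ruszink\'o, \emph{On the upper bound of the size of the $r$-cover-free families}, J. Combin. Theory Ser. A \textbf{66} (1994), 302--310.

\bibitem{SS07} M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic orders}, Springer, 2007.

\bibitem{Tao06} T.~Tao, \emph{Szemer\'edi's regularity lemma revisited}, Contrib. Discrete Math. \textbf{1} (2006), 8--28.

\bibitem{TS26} T.-K. Tran and J.~Scarlett, \emph{Improved constants in the Kautz--Singleton construction for probabilistic group testing}, arXiv:2611.25468.

\bibitem{TVZ82} M.~A. Tsfasman, S.~G. Vl\u adu\c t, and Th.~Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\end{thebibliography}
\end{document}
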